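\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nlim}{\nu\mbox{-}\kern-2pt\varinjlim}
\newcommand{\ulim}{\mathrm u\mbox{-}\kern-2pt\varinjlim}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\IR}{\mathbb R}
\newcommand{\IQ}{\mathbb Q_2}
\newcommand{\ab}[1]{|#1|_2}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}

\title[A plane which is not completely regular]{A topological projective plane which is not completely regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

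\begin{abstract}
We construct a Hausdorff topological projective plane whose point space is not completely regular. The same is then true of its line space, of its lines and of all its ternary fields. As an abstract plane it is the free plane on continuum many points. The topology is derived from a direct limit topology whose basic open sets are balls with respect to infinite sums of relations. This limit commutes with finite products, as the direct limit in the category of uniform spaces does, but it does not preserve complete regularity.
\end{abstract}
\maketitle

\section{Introduction}

Topological projective planes are the setting in which the planes over topological fields are compared with their non-Desarguesian relatives, see \cite{Sk}, \cite{Sa57}, \cite{Sa67}, \cite{GL}, \cite{CPP}. In this paper we answer a basic question on their separation properties: a topological plane need not be completely regular, and hence need not be uniformizable.

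All spaces are assumed to be Hausdorff. A {\em topological projective plane} is a projective plane whose point set $\PP$ and line set $\LL$ carry topologies in which joining two distinct points and intersecting two distinct lines are continuous operations. The complement of a line in such a plane is homeomorphic to $R\times R$, where $R$ is a topological ternary field. With respect to addition, $R$ is a topological loop \cite{HS}, and in particular a rectifiable space.

It is classical that topological planes are regular, see \cite{Sa67} or \cite[\S41]{CPP}. Complete regularity is known under additional hypotheses of two kinds. It holds if the addition of $R$ is associative, because $R$ is then a topological group. This covers the Desarguesian planes and all translation planes. It also holds if $R$ is locally compact, or first-countable \cite{Gul}, or sequential of countable $\mathrm{cs}^*$-character \cite{BRrect}. For arbitrary planes the question has, to our knowledge, remained open. The corresponding question for rectifiable spaces is posed in \cite[Open Problem 5.7.7]{AT} and \cite[Question 7.2]{LS}. For paratopological groups regularity does imply complete regularity \cite{BRav}.

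\begin{theorem}\label{main}
There is a topological projective plane whose point space is not completely regular. As an abstract plane it is the free plane on continuum many points.
\end{theorem}

A plane is a much more rigid object than a loop. A loop is a single Latin square, while a plane contains a complete system of mutually orthogonal Latin squares depending continuously on the slope. Moreover, the class of planes is not closed under products. We shall therefore destroy complete regularity in an intermediate category, that of transversal designs, and only then pass to planes.

Our limit topology resembles the one described in the paper \cite{BR} of Banakh and Repov\v s. They proved that the balls $B(x;\sum_nU_n)$, where $U_n$ is an arbitrary entourage of $X_n$, form a base of the direct limit $\ulim X_n$ of a tower of uniform spaces. From this they deduced that such limits commute with finite products, and obtained a criterion for the continuity of maps. We shall see that both consequences survive if one admits only a thin family of infinite sums, while complete regularity does not.

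\begin{definition}
A {\em gauged space} is a space $S$ with a distinguished point $o$ and a function $\nu:S\to\w$, called the {\em gauge}, such that $\nu(o)=0$ and all the sets $\{\nu\le m\}$ are open. The gauge is {\em inseparable} if for any continuous $g:S\to\IR$, any $m\in\w$ and any $\e>0$ there are $a,b\in S$ with $\nu(a)=0$, $\nu(b)=m$ and $|g(a)-g(b)|<\e$.
\end{definition}

The product of two gauged spaces is gauged by $\nu(s,s')=\max\{\nu(s),\nu(s')\}$.

Given gauged spaces $S_n$, $n\in\w$, put $X_n=S_0\times\dots\times S_n$ and identify $X_{n-1}$ with $X_{n-1}\times\{o\}\subset X_n$. The union $X$ of the tower $X_0\subset X_1\subset\cdots$ consists of the sequences $(x_n)$ with $x_n=o$ for almost all $n$. For $n>k\ge0$ consider the relation
$$U_{n,k}=\big\{\big(x,(x,s)\big):x\in X_{n-1},\ s\in S_n,\ \nu(s)\le n-k\big\}\subset X^2.$$
As in \cite{BR}, we write the composition of relations additively and understand an infinite sum as the union of its partial sums. Put $B(W;U)=\{y:(x,y)\in U\mbox{ for some }x\in W\}$. For $k\le N$ and $W\subset X_N$ let
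$$
\begin{aligned}
O_{N,k}(W)&=\textstyle B\big(W;\sum_{n>N}U_{n,k}\big)\\
&=\{x\in X:(x_0,\dots,x_N)\in W,\ \nu(x_n)\le n-k\mbox{ for all }n>N\}.
\end{aligned}
$$

\begin{theorem}\label{limit}
Let $(S_n)_{n\in\w}$ and $(S'_n)_{n\in\w}$ be sequences of gauged spaces.
\begin{enumerate}
\item The sets $O_{N,k}(W)$, where $k\le N$ and $W$ is open in $X_N$, form a base of a topology on $X$. It is finer than the Tychonoff product topology and induces the product topology on each $X_n$. The resulting space is denoted by $\nlim S_n$.
\item The natural bijection $\nlim(S_n\times S'_n)\to\nlim S_n\times\nlim S'_n$ is a homeomorphism.
\item Let $T$ be a space and $f_n:T\times S_n\to S'_n$ be continuous maps with $f_n(t,o)=o$. Suppose that for each point of $T$ there are a neighborhood $V$ and a number $n_0$ such that $\nu(f_n(t,s))\le\nu(s)+1$ for all $t\in V$, $n\ge n_0$ and $s\in S_n$. Then the map $f:T\times\nlim S_n\to\nlim S'_n$, $f(t,x)=(f_n(t,x_n))_{n\in\w}$, is continuous.
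\item If the gauges of all $S_n$ are inseparable, then $\nlim S_n$ is not completely regular.
\end{enumerate}
\end{theorem}

Let $\IQ$ be the field of $2$-adic numbers with the absolute value $\ab\cdot$, so that $\ab2=\frac12$. Its unit ball $\Lambda=\{\lambda:\ab\lambda\le1\}$ is homeomorphic to the Cantor set.

\begin{definition}
A ({\em topological transversal}) {\em design} is a triple $(X,Z,\pi)$, where $X,Z$ are spaces and $\pi:\Lambda\times Z\to X$ is a continuous map with the following property. For any distinct $\lambda,\mu\in\Lambda$ and any $u,v\in X$ there is a unique $z=\theta(\lambda,u,\mu,v)\in Z$ with $\pi(\lambda,z)=u$ and $\pi(\mu,z)=v$, and the map $\theta$ is continuous. The elements of $\Lambda$, $X$ and $Z$ are called {\em columns}, {\em letters} and {\em blocks}, and $X$ is called the {\em alphabet}.

A design is {\em $N$-gauged} if $X$ and $Z$ are gauged spaces, $\pi(\lambda,o)=o$ for all $\lambda$, and
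\begin{align}
\nu(\pi(\lambda,z))&\le\nu(z)+1&&\mbox{for all $\lambda$ and $z$},\label{ga}\\
\nu(\theta(\lambda,u,\mu,v))&\le\max\{\nu(u),\nu(v)\}+1&&\mbox{whenever }\ab{\lambda-\mu}>2^{-N}.\label{gb}
\end{align}
\end{definition}

In any design the map $z\mapsto(\pi(0,z),\pi(1,z))$ is a homeomorphism of $Z$ onto $X\times X$.

\begin{corollary}\label{limdesign}
If $(S_n,Z_n,\pi_n)$ is an $n$-gauged design for every $n\in\w$, then the spaces $\nlim S_n$ and $\nlim Z_n$ with the coordinatewise map $\pi$ form a design.
\end{corollary}

\begin{proof}
Since $\pi_n(\lambda,o)=o$, we have $\theta_n(\lambda,o,\mu,o)=o$. So $\pi$ and $\theta$ are well defined, and existence and uniqueness of blocks hold coordinatewise. The map $\pi$ is continuous by \eqref{ga} and Theorem~\ref{limit}(3) with $T=\Lambda$. On the space $T=\{(\lambda,\mu):\lambda\ne\mu\}$ the function $\ab{\lambda-\mu}$ is positive and locally constant. Hence $\theta$ is continuous by \eqref{gb} and Theorem~\ref{limit}(2),(3).
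\end{proof}

We say that a space {\em condenses into the Cantor set} if it admits a continuous injection into the Cantor set. Equivalently, countably many clopen sets separate its points. This property passes to subspaces, finer topologies, countable products and countable sums. The next two theorems supply designs to which Corollary~\ref{limdesign} applies.

\begin{theorem}\label{vector}
There is a topological vector space $G$ over $\IQ$ which condenses into the Cantor set and has an inseparable gauge $\nu$ with $o=0$, together with a clopen neighborhood $D$ of the diagonal of $G\times G$ such that $|\nu(a)-\nu(b)|\le1$ for all $(a,b)\in D$.
\end{theorem}

\begin{theorem}\label{design}
For every $N\in\w$ there is an $N$-gauged design whose alphabet has an inseparable gauge, has cardinality continuum and condenses into the Cantor set.
\end{theorem}

The passage from designs to planes does not involve gauges.

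\begin{theorem}\label{plane}
Let $(X,Z,\pi)$ be a design whose alphabet is infinite and condenses into the Cantor set. Then the free projective plane on the set $Z$ can be made into a topological plane in such a way that $Z$, with its original topology, is a retract of the point space. The point space condenses into the Cantor set.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
For each $n$ take an $n$-gauged design $(S_n,Z_n,\pi_n)$ from Theorem~\ref{design}. By Corollary~\ref{limdesign}, the space $X=\nlim S_n$ is the alphabet of a design $(X,Z,\pi)$. By Theorem~\ref{limit}(1) it condenses into the Cantor set, and by Theorem~\ref{limit}(4) it is not completely regular. Hence the space $Z\cong X\times X$, which has cardinality continuum, is not completely regular. By Theorem~\ref{plane}, it is a subspace of the point space of a topological plane, free on the set $Z$.
\end{proof}

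Several known ideas enter the proofs. The space $Y$ of Section~\ref{pvector} is a chain of copies of Heath's V-space \cite{Heath}, used in the manner of the Tychonoff corkscrew and of Jones' construction \cite{Jones}. The retraction onto $Y$ is a $2$-adic version of an argument of Gartside, Reznichenko and Sipacheva \cite{GRS}. Section~\ref{pdesign} is a topological analogue of Hall's free extension process \cite{Hall}. In Section~\ref{pplane} we use the known device of topologizing a plane by homomorphisms (see \cite{Har}), and an incidence rule by which Klingenberg planes are built from orthogonal arrays (see \cite{DL}). The last step there is a nonlinear analogue of refining a field topology by a derivation.

Sections~\ref{plimit}--\ref{pplane} contain the proofs of Theorems~\ref{limit}, \ref{vector}, \ref{design} and \ref{plane}, in this order. Section~\ref{interplay} treats lines and ternary fields, and compares $\nlim S_n$ with the uniform direct limit.

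\section{Proof of Theorem~\ref{limit}}\label{plimit}

(1) For $k\le N\le M$ we have
\begin{equation}\label{rewrite}
O_{N,k}(W)=O_{M,k}\Big(W\times\prod_{N<n\le M}\{s\in S_n:\nu(s)\le n-k\}\Big),
\end{equation}
and the set in parentheses is open in $X_M$ if $W$ is open in $X_N$. So every basic set can be rewritten with the same second index and an arbitrarily large first index. Also
$$O_{M,k}(W)\cap O_{M,k'}(W')=O_{M,\max\{k,k'\}}(W\cap W')\quad\mbox{and}\quad O_{M,k}(W)\cap X_M=W.$$
Therefore our sets form a base, and the topology induced on $X_M$ is the product topology. If $x\in X_M$, $i\le M$ and $V\subset S_i$ is an open neighborhood of $x_i$, then $O_{M,0}(\{y\in X_M:y_i\in V\})$ is a neighborhood of $x$ whose $i$-th projection lies in $V$. Thus all coordinate projections are continuous.

(2) The natural bijection sends $O_{M,k}(W\times W')$ onto $O_{M,k}(W)\times O_{M,k}(W')$. Fix a point $(x,x')$ and its basic neighborhood in either of the two topologies. By \eqref{rewrite} we may assume that all sets involved have the same first index $M$, and that $x_n=o$ and $x'_n=o$ for $n>M$. Then the neighborhood contains a set of the above form which contains $(x,x')$. So the two topologies have a common base.

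(3) Fix $(t,x)$ and a basic neighborhood $O_{N,k}(W')$ of $f(t,x)$. Let $V$ and $n_0$ correspond to $t$. By \eqref{rewrite} we may assume that $x\in X_N$ and $N\ge\max\{k+1,n_0\}$. The map $(f_0,\dots,f_N)$ is continuous on $T\times X_N$, so it sends $V_0\times W$ into $W'$ for some open neighborhoods $V_0\subset V$ of $t$ and $W\subset X_N$ of $x$. If $t'\in V_0$ and $y\in O_{N,k+1}(W)$, then $\nu(f_n(t',y_n))\le n-k$ for all $n>N$. Hence $f$ maps the neighborhood $V_0\times O_{N,k+1}(W)$ of $(t,x)$ into $O_{N,k}(W')$.

(4) Suppose that $g:X\to[0,1]$ is continuous, vanishes at $o=(o,o,\dots)$ and equals $1$ outside the neighborhood $O_{0,0}(X_0)$ of $o$. Choose a basic neighborhood $O_{N,k}(W)$ of $o$ on which $g<\frac12$. Put $n=N+1$ and consider the continuous map $j:S_n\to X_n\subset X$, $j(s)=(o,\dots,o,s)$. If $\nu(s)=0$, then $j(s)\in O_{N,k}(W)$ and $g(j(s))<\frac12$. If $\nu(s)=n+1$, then $j(s)\notin O_{0,0}(X_0)$ and $g(j(s))=1$. This contradicts the inseparability of the gauge of $S_n$.

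\section{Proof of Theorem~\ref{vector}}\label{pvector}

We first construct a space $Y$ with the required topological properties, and then realize it as a retract of a vector space.

Let $C=\{0,1\}^\w$, and let $C_k\subset C$, $k\in\w$, be pairwise disjoint Bernstein sets. Each $C_k$ meets every uncountable closed subset of $C$, and hence has non-meager intersection with every nonempty open set. Put
$$Y=\Big\{(p,p):p\in\bigcup_{k\in\w}C_k\Big\}\cup\bigcup_{k\in\w}(C_k\times C_{k+1})\subset C\times C,$$
and let $\ell(p,q)=k$ if $p\in C_k$. For $p\in\bigcup_kC_k$ let $K_p$ be the set of points of $Y$ having $p$ as one of the coordinates.

We call the topology that $Y$ inherits from $C\times C$ {\em coarse}. The topology of $Y$ is the one generated by the coarse topology and the sets $K_p$. It has a base of coarsely closed sets. The only set $K_q$ containing $(p,p)$ is $K_p$, so the sets
$$K_p^j=\{y\in K_p:\mbox{both coordinates of $y$ agree with $p$ in the first $j$ places}\}$$
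form a base at $(p,p)$. Fix a point $o\in Y$ with $\ell(o)=0$.

\begin{lemma}\label{Y}
The function $\ell$ is an inseparable gauge on $Y$. The set $D_Y=\bigcup_pK_p\times K_p$ is a clopen neighborhood of the diagonal, and $|\ell(y)-\ell(y')|\le1$ for $(y,y')\in D_Y$.
\end{lemma}

\begin{proof}
If $p\in C_k$, then $\ell(K_p)\subset\{k-1,k\}$. This gives the estimate on $D_Y$. It also shows that $\ell\le\ell(p,q)$ on the neighborhood $K_p$ of $(p,q)$, so $\ell$ is a gauge. The set $D_Y$ is open and contains the diagonal. It consists of the pairs of points with a common coordinate, so it is closed, even in the coarse topology.

Let $g:Y\to\IR$ be continuous and $\e>0$. Write $g(p)$ for $g(p,p)$, and choose $j(p)$ so that $|g(y)-g(p)|<\e$ for $y\in K_p^{j(p)}$. We find nonempty open sets $V_k\subset C$ such that for every $q\in C_k\cap V_k$ there is $p_0\in C_0$ with $|g(q)-g(p_0)|\le2k\e$.

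Put $V_0=C$. Given $V_k$, the set $C_k\cap V_k$ is non-meager. So for some $j$ the set $A=\{p\in C_k\cap V_k:j(p)=j\}$ is dense in a nonempty open set $V_{k+1}$. For $q\in C_{k+1}\cap V_{k+1}$ choose $p\in A$ which agrees with $q$ in the first $\max\{j,j(q)\}$ places. Then $(p,q)\in K_p^{j(p)}\cap K_q^{j(q)}$, whence $|g(p)-g(q)|<2\e$. This completes the induction.

Since $C_m\cap V_m\ne\emptyset$ for every $m$, and $\e$ was arbitrary, the gauge is inseparable.
\end{proof}

Let $G$ be the vector space of finitely supported functions $a:Y\to\IQ$. For $Q\subset C\times C$ write $a(Q)=\sum_{y\in Y\cap Q}a(y)$. We topologize $G$ by the seminorms
$$\|a\|_\V=\max_{V\in\V}\ab{a(V)},$$
where $\V$ runs over the partitions of $Y$ into open sets. The map $\delta:Y\to G$ sending a point to its characteristic function is continuous, since $\|\delta(y)-\delta(y')\|_\V=0$ whenever $y$ and $y'$ lie in the same member of $\V$.

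Identify $C\times C$ with $\{0,1\}^\w$ by interleaving the coordinates. A {\em cylinder of rank $n$} is the set of all sequences with prescribed first $n$ terms. It splits into a left and a right half, which are cylinders of rank $n+1$. The countably many continuous functionals $a\mapsto a(Q)$, where $Q$ is a cylinder, separate the points of $G$. So $G$ is Hausdorff and condenses into the Cantor set.

\begin{lemma}\label{retraction}
There is a continuous map $\rho:G\to Y$ such that $\rho\circ\delta$ is the identity and $\rho(0)=o$.
\end{lemma}

\begin{proof}
The set $G^\circ=\{a:\ab{a(Y)}=1\}$ is clopen. Outside it we put $\rho=o$. For $a\in G^\circ$ let $Q_0(a)=C\times C$. Let $Q_{n+1}(a)$ be the half $Q$ of $Q_n(a)$ with the larger value of $\ab{a(Q)}$, taking the left half in case of a tie. By the ultrametric inequality, $\ab{a(Q_n(a))}\ge1$ for all $n$. So every $Q_n(a)$ meets the finite support of $a$, and $\bigcap_nQ_n(a)$ consists of one point of this support. We call this point $\rho(a)$. Clearly $\rho(\delta(y))=y$.

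To check continuity at $a\in G^\circ$, fix a neighborhood $O$ of $y=\rho(a)$. Choose $n$ so that $Q_n(a)$ contains no other point of the support of $a$. Choose an open, coarsely closed neighborhood $V\subset O\cap Q_n(a)$ of $y$. Let $\mathcal Q$ be the family of maximal cylinders contained in $Q_n(a)$ and disjoint from $V$. They are pairwise disjoint and cover $(Y\cap Q_n(a))\setminus V$. Let $\V$ be the partition of $Y$ formed by $V$, the traces of the members of $\mathcal Q$, and the traces of the cylinders of rank $n$ other than $Q_n(a)$.

Suppose that $\|b-a\|_\V<1$. The trace of a cylinder $Q$ of rank at most $n$ is a union of members of $\V$, so $\ab{b(Q)-a(Q)}<1$. Thus $\ab{b(Q)}=\ab{a(Q)}$ if $\ab{a(Q)}\ge1$, and $\ab{b(Q)}<1$ otherwise. It follows that $b\in G^\circ$ and $Q_i(b)=Q_i(a)$ for $i\le n$. For $Q\in\mathcal Q$ we have $a(Q)=0$, hence $\ab{b(Q)}<1$. So $Q$ is not one of the cylinders $Q_i(b)$, which means that $\rho(b)\notin Q$. Therefore $\rho(b)\in V\subset O$.
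\end{proof}

Now $\nu=\ell\circ\rho$ and $D=(\rho\times\rho)^{-1}(D_Y)$ are as required in Theorem~\ref{vector}. Indeed, $\nu$ is inseparable because $\nu\circ\delta=\ell$.

\section{Proof of Theorem~\ref{design}}\label{pdesign}

Fix $N\in\w$ and take $G$, $\nu$, $D$ from Theorem~\ref{vector}. The space $G$ constructed above has cardinality continuum. Let $H=G^\w$ be its Tychonoff power. For a finite set $I\subset\w$ and $h\in H$ put
$$\nu_I(h)=\max\big(\{0\}\cup\{\nu(h(i)):i\in I\}\big),$$
and let
$$D_I=\{(h,h')\in H^2:(h(i),h'(i))\in D\mbox{ for all }i\in I\}.$$
Then $\nu_I$ is a gauge, $D_I$ is a clopen neighborhood of the diagonal, and $|\nu_I(h)-\nu_I(h')|\le1$ on $D_I$.

Let $E=H\times H$, and write its elements as $x=(x_1,x_2)$. Fix a continuous linear functional $\varphi:E\to\IQ$ and a vector $e\in E$ with $\varphi(e)=1$. For instance, $\varphi$ can be the total mass $a(Y)$ of one coordinate.

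A {\em sheet} is a copy $\sP$ of $E$ together with a finite set $I(\sP)\subset\w$. It is gauged by $\nu_\sP(x)=\nu_{I(\sP)}(x_1)$. The alphabet $S$ will be the topological sum of countably many sheets. The space of blocks will be the sum of countably many clopen sets $Z_f\subset E^2$, called {\em families}.

By a {\em pair} we mean a quadruple $(\lambda,u,\mu,v)\in(\Lambda\times S)^2$ with $\lambda\ne\mu$. A block $z$ {\em covers} this pair if $\pi(\lambda,z)=u$ and $\pi(\mu,z)=v$. Sheets and families are added in countably many steps, and after each step the covered pairs will form a clopen subset of the space of pairs.

An {\em $m$-ball} is a set $\lambda+2^m\Lambda\subset\Lambda$. We need analogous sets in $E^2=H^4$. For $z=(x,y)\in E^2$ let $M(z)\subset H$ be the set of linear combinations of $x_1,x_2,y_1,y_2,e_1,e_2$ with coefficients in $\Lambda$. For $m\ge1$ the set $C_m(z)=z+2^mM(z)^4$ is called the {\em $m$-cell} of $z$.

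\begin{lemma}\label{cells}
\begin{enumerate}
\item The $m$-cells form a partition of $E^2$, which is refined by the partition into $(m+1)$-cells.
\item Cells are compact, and each neighborhood of $z$ contains $C_m(z)$ for all large $m$.
\item For any clopen $W\subset E^2\times E^2$ the set $\{z:C_m(z)\times C_m(z)\subset W\}$ is clopen.
\end{enumerate}
\end{lemma}

\begin{proof}
If $z'\in C_m(z)$, then the six generators of $M(z')$ are obtained from those of $M(z)$ by a matrix over $\Lambda$ congruent to the identity modulo $2$. This matrix is invertible over $\Lambda$, so $M(z')=M(z)$. Since $2^mM(z)^4$ is a group, $C_m(z')=C_m(z)$, and (1) follows.

Next, $C_m(z)=\{z+2^mc(z,t):t\in\Lambda^{24}\}$ for a continuous map $c:E^2\times\Lambda^{24}\to E^2$. So (2) and (3) follow from the compactness of $\Lambda^{24}$ and the convergence $2^m\to0$ in $\IQ$.
\end{proof}

\smallskip
{\em The initial step.} Take two sheets $\sP_0,\sP_1$ with $I(\sP_0)=\emptyset$ and $I(\sP_1)=\{0\}$, and one family
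$$Z_0=\{(x,y)\in E^2:\ab{\varphi(y)}<1\},\qquad\pi(\lambda,(x,y))=x+\lambda y\in\sP_0,$$
with the zero gauge. The distinguished letter is $0\in\sP_0$ and the distinguished block is $(0,0)\in Z_0$, so $\pi(\lambda,o)=o$. This family covers the clopen set of pairs with $u,v\in\sP_0$ and $\ab{\varphi(u-v)}<\ab{\lambda-\mu}$. The covering block is unique and depends continuously on the pair.

\smallskip
{\em The inductive step.} A {\em task} is a quadruple $(\sP,\sQ,A,B)$, where $\sP,\sQ$ are sheets, possibly equal, and $A,B\subset\Lambda$ are disjoint balls. The number $\ab{\lambda-\mu}$ is the same for all $\lambda\in A$ and $\mu\in B$, and we call it the {\em width} of the task. At each step we perform one task whose sheets have already been constructed, and add countably many sheets. By the usual bookkeeping we arrange that every task is performed at some step.

Let $(\sP,\sQ,A,B)$ be the current task. Let $\Omega$ be the set of all $(\lambda,\mu,(x,y))\in A\times B\times E^2$ such that the pair $(\lambda,x,\mu,y)$, with $x\in\sP$ and $y\in\sQ$, is not yet covered. This set is clopen. Choose $m_0>N$ so that $A$ and $B$ are unions of $m_0$-balls and $2^{-m_0}$ is smaller than the widths of the current task and of all previous tasks.

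Let $T:E\to E$ be a permutation of the factors of $G^\w\times G^\w$ which moves into the first copy of $G^\w$ both the factors of the first copy indexed by $I(\sP)$ and the factors of the second copy indexed by $I(\sQ)$. Then there is a finite set $I\subset\w$ such that
\begin{equation}\label{T}
\nu_I\big((T(h,h'))_1\big)=\max\{\nu_{I(\sP)}(h),\nu_{I(\sQ)}(h')\}\quad\mbox{for all }h,h'\in H.
\end{equation}

For $m\ge m_0$ an {\em $m$-box} is a product $A'\times B'\times C'$ of $m$-balls $A'\subset A$, $B'\subset B$ and an $m$-cell $C'$. It is {\em good} if
\begin{itemize}
\item[(G1)] it is contained in $\Omega$;
\item[(G2)] $(x_1,x'_1)\in D_{I(\sP)}$ and $(y_1,y'_1)\in D_{I(\sQ)}$ for all $(x,y),(x',y')\in C'$;
\item[(G3)] $\ab{\varphi(x)}$, $\ab{\varphi(y)}$ and $\ab{\varphi(T(y_2,x_2))}$ are at most $2^m$ for all $(x,y)\in C'$.
\end{itemize}
The $(m+1)$-boxes into which a good $m$-box splits are good. By Lemma~\ref{cells}(2), each point of $\Omega$ lies in a good box. So the {\em maximal} good boxes form a partition of $\Omega$. Here a good $m$-box is called maximal if $m=m_0$ or the $(m-1)$-box containing it is not good.

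For each triple $f=(m,A_f,B_f)$, where $m\ge m_0$ and $A_f\subset A$, $B_f\subset B$ are $m$-balls, we add the family
$$Z_f=\{z\in E^2:A_f\times B_f\times C_m(z)\mbox{ is a maximal good box}\}.$$
It is a union of $m$-cells. It is clopen by Lemma~\ref{cells}(3) and the compactness of balls. We gauge it by $\nu(x,y)=\max\{\nu_\sP(x),\nu_\sQ(y)\}$. For each $f$ we also add a new sheet $\sP_f$ with $I(\sP_f)=I$.

Fix $\alpha_f\in A_f$, $\beta_f\in B_f$ and an integer $n_f\ge1$. We choose the numbers $n_f$ pairwise distinct throughout the whole construction. Put $s_f=1+2^{n_f}$ and $\e_f=2^{m+n_f+1}$, regarded as elements of $\Lambda$. For $z=(x,y)\in Z_f$ define
\begin{equation}\label{block}
\pi(\lambda,z)=
\begin{cases}
x+(\lambda-\alpha_f)(\e_fy+s_fe)\in\sP&\mbox{if }\lambda\in A_f,\\
y+(\lambda-\beta_f)(\e_fx+s_fe)\in\sQ&\mbox{if }\lambda\in B_f,\\
T\big((x_1,y_1)+\e_f(1+2\lambda)(y_2,x_2)\big)\in\sP_f&\mbox{otherwise}.
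\end{cases}
\end{equation}
This map is continuous on $\Lambda\times Z_f$.

A pair covered by a block of $Z_f$ is called
\begin{itemize}
\item {\em short} for $f$ if both columns lie in $A_f$ or both lie in $B_f$;
\item {\em principal} for $f$ if one column lies in $A_f$ and the other in $B_f$;
\item {\em fresh} for $f$ otherwise, that is, if one of its letters lies in $\sP_f$.
\end{itemize}
All pairs covered by $Z_0$ are regarded as fresh for $f=0$.

\begin{lemma}\label{family}
A pair is covered by at most one block of $Z_f$, and this block depends continuously on the pair. The short, the principal and the fresh pairs for $f$ form three clopen sets. The principal pairs with $\lambda\in A_f$ are exactly those for which $(\lambda,\mu,(u,v))\in A_f\times B_f\times Z_f$, where $u\in\sP$ and $v\in\sQ$.
\end{lemma}

\begin{proof}
For $\lambda\ne\mu$ define $\Phi_{\lambda,\mu}:E^2\to E^2$ by $\Phi_{\lambda,\mu}(z)=(\pi(\lambda,z),\pi(\mu,z))$, using the formulas \eqref{block} for all $z\in E^2$. Up to the automorphism $T$, this is an affine map of $H^4$ whose linear part is a $4\times4$ matrix over $\IQ$. The matrix and the constant term depend continuously on $(\lambda,\mu)$.

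We claim that the matrix is non-singular. In checking this we may treat $x_1,x_2,y_1,y_2$ as scalars. The linear parts of the three formulas in \eqref{block} are
$$x+ay,\qquad y+bx,\qquad(x_1+cy_2,\ y_1+cx_2).$$
Here $a,b,c$ are injective functions of the column, their absolute values are less than $1$, and $c\ne0$. Suppose that the linear part vanishes at $z$ in both columns.
\begin{itemize}
\item If the columns are of the same kind, then $z=0$ by the injectivity of $a$, $b$ or $c$.
\item If they are of the first and second kinds, then $z=0$ because $ab\ne1$.
\item If they are of the first and third kinds, then $x=-ay$, so $cy_2=ay_1$ and $y_1=acy_2$. Hence $c(1-a^2)y_2=0$, and $z=0$.
\item If they are of the second and third kinds, then $y=-bx$, so $cx_2=bx_1$ and $x_1=bcx_2$. Hence $c(1-b^2)x_2=0$, and $z=0$.
\end{itemize}

Thus $\Phi_{\lambda,\mu}$ is bijective, and $\Phi_{\lambda,\mu}^{-1}(u,v)$ is continuous in all four variables. A pair is covered by $Z_f$ if and only if its letters lie in the sheets prescribed by \eqref{block} and $\Phi^{-1}_{\lambda,\mu}(u,v)\in Z_f$. Since $Z_f$, $A_f$, $B_f$ and the sheets are clopen, the first two assertions follow.

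If $\lambda\in A_f$ and $\mu\in B_f$, then $\lambda-\alpha_f$ and $\mu-\beta_f$ belong to $2^m\Lambda$, so $\Phi_{\lambda,\mu}(z)\in C_m(z)$ for every $z$. A bijection which maps each member of a partition into itself maps each member onto itself. Hence $\Phi_{\lambda,\mu}(Z_f)=Z_f$.
\end{proof}

\begin{lemma}\label{clopen}
After the step all pairs with $\lambda\in A$, $u\in\sP$, $\mu\in B$, $v\in\sQ$ are covered, and the set of covered pairs is clopen.
\end{lemma}

\begin{proof}
The sets $A_f\times B_f\times Z_f$ partition $\Omega$. So by Lemma~\ref{family} the principal pairs of the new families are exactly the pairs represented by $\Omega$ and their mirror images $(\mu,v,\lambda,u)$. They form a clopen set, and the first assertion follows.

A fresh pair for $f$ has a letter in $\sP_f$, so the clopen sets of fresh pairs form a locally finite collection. A short pair for $f=(m,A_f,B_f)$ satisfies $\ab{\lambda-\mu}\le2^{-m}$. For each $m$ only finitely many families are added, and $\ab{\lambda-\mu}$ is positive and locally constant on the space of pairs. So the clopen sets of short pairs also form a locally finite collection. Hence the newly covered pairs form a clopen set. The previously covered pairs remain clopen, since the old alphabet is clopen in the new one.
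\end{proof}

This completes the inductive step. Let $S$ be the sum of all sheets and $Z$ the sum of all families.

\begin{lemma}\label{disjoint}
No pair is covered by two different families.
\end{lemma}

\begin{proof}
For a pair whose letters lie in the same sheet define its {\em slant} as
$$\Big|\varphi\Big(\frac{u-v}{\lambda-\mu}\Big)-1\Big|_2 .$$
For a short pair of $f$ the difference quotient is $\e_fy+s_fe$ or $\e_fx+s_fe$. By (G3), both $\ab{\e_f\varphi(x)}$ and $\ab{\e_f\varphi(y)}$ are at most $2^{-n_f-1}$, so the slant equals $2^{-n_f}$.

If a fresh pair of $f$ has both letters in the same sheet, then this sheet is $\sP_f$. The difference quotient is then $2\e_fT(y_2,x_2)$, or $y$ in the case $f=0$. The value of $\varphi$ on it has absolute value less than $1$, so the slant equals $1$.

Suppose that a pair is covered by different families $Z_f$ and $Z_g$, where $Z_g$ was added at the same step as $Z_f$ or later. Then $g\ne0$. Let $(\sP,\sQ,A,B)$, $\Omega$ and $m_0$ refer to the step of $g$.

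The pair is not fresh for $g$, because the blocks of $Z_f$ have no letters in $\sP_g$.

Assume that it is principal for $g$. By (G1) it was not covered before this step, so $Z_f$ was added at the same step. The pair is not fresh for $f$, since its letters lie in $\sP$ and $\sQ$. It is not short for $f$, since $\ab{\lambda-\mu}$ is the width of the task and exceeds $2^{-m_0}$. It is not principal for $f$, since $A_f\times B_f\times Z_f$ and $A_g\times B_g\times Z_g$ are disjoint. This is a contradiction.

So the pair is short for $g$. Its letters lie in one sheet, its slant is $2^{-n_g}$, and $\ab{\lambda-\mu}\le2^{-m_0}$. By the choice of $m_0$ it is not principal for $f$. Hence it is short or fresh for $f$, and its slant is $2^{-n_f}$ or $1$. This is again a contradiction.
\end{proof}

Every task is performed, so by Lemma~\ref{clopen} every pair is covered. By Lemmas~\ref{family} and \ref{disjoint} the covering block is unique. The map $\theta$ is continuous on the open set of pairs covered by each family. Thus $(S,Z,\pi)$ is a design.

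\begin{lemma}
The design $(S,Z,\pi)$ is $N$-gauged.
\end{lemma}

\begin{proof}
The blocks of $Z_0$ and their letters have gauge $0$, so consider $z=(x,y)\in Z_f$ with $f=(m,A_f,B_f)$. In the three cases of \eqref{block} the cell $C_m(z)$ contains, respectively, the points
$$(\pi(\lambda,z),y),\qquad(x,\pi(\lambda,z)),\qquad\big((x_1+cy_2,x_2),(y_1+cx_2,y_2)\big),$$
where $c=\e_f(1+2\lambda)$. By (G2) and \eqref{T}, the number $\nu(\pi(\lambda,z))$ differs by at most $1$ from $\nu_\sP(x)$, from $\nu_\sQ(y)$, or from $\nu(z)=\max\{\nu_\sP(x),\nu_\sQ(y)\}$, respectively. This proves \eqref{ga}.

If $\ab{\lambda-\mu}>2^{-N}$, then a pair with these columns is not short, because $m>N$. So either one column lies in $A_f$ and the other in $B_f$, or one of them is of the third kind. In both cases the same estimates give \eqref{gb}.
\end{proof}

The alphabet $S$ is a countable sum of copies of $G^\w\times G^\w$. So it has cardinality continuum and condenses into the Cantor set. The map $G\to\sP_1$, $a\mapsto((a,0,0,\dots),0)$, is continuous and preserves the gauge, so the gauge of $S$ is inseparable. Theorem~\ref{design} is proved.

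\section{Proof of Theorem~\ref{plane}}\label{pplane}

We recall Hall's construction \cite{Hall} of the free plane $F(A)$ on a set $A$ with at least four elements, see also \cite[Ch.~XI]{HP}. One starts with the points of $A$ and no lines, and repeats two operations alternately. The first adds, for any two distinct points having no common line, a new line incident with just these two points. The second is its dual. The two elements for which a new element is added are called its {\em parents}. The union $F(A)$ of all stages is a projective plane.

We refer to points and lines as {\em elements}. For distinct elements $a,b$ of the same type we denote by $ab$ the unique element incident with both. A {\em homomorphism} is a map preserving types and incidence. The construction has the following standard properties.
\begin{itemize}
\item[(F1)] If two elements of $F(A)$ are incident, then one of them is a parent of the other.
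\item[(F2)] Every injection $A\to A'$ extends to an injective homomorphism $F(A)\to F(A')$, which we call {\em canonical}. The plane $F(A)$ is the union of its subplanes $F(A_0)$ with finite $A_0\subset A$.
\item[(F3)] Every map of $A$ into the point set of a projective plane extends to a homomorphism of $F(A)$.
\end{itemize}
For (F3) one sends each new element to any element incident with the images of its parents. There is no choice when these images are distinct. So, by induction on the stages, the canonical map is the only homomorphism $F(A)\to F(A')$ extending a given injection $A\to A'$.

Now let $(X,Z,\pi)$ be as in Theorem~\ref{plane}, and let $F=F(Z)$, with point set $\PP$ and line set $\LL$. Since $Z\cong X\times X$, there is a continuous injection $j:Z\to\{0,1\}^\w$.

\begin{lemma}\label{coarse}
There is an injection $\kappa:F\to\Lambda$ such that
\begin{enumerate}
\item the restriction $\kappa|Z$ is continuous;
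\item $F$ is a topological plane in the topology induced by $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\ge2$ consider the countable discrete plane $\Pi_n=F(\{0,1\}^n)$. By (F3) there are homomorphisms $\psi_n:\Pi_{n+1}\to\Pi_n$ extending the restriction maps $\{0,1\}^{n+1}\to\{0,1\}^n$.

Let $A\subset Z$ be a finite set with at least four elements. For all large $m$ the map $z\mapsto j(z)|m$ is injective on $A$, and so it extends to a canonical map $\iota_{A,m}:F(A)\to\Pi_m$. By the uniqueness of canonical maps, for large $m$ we have $\psi_m\circ\iota_{A,m+1}=\iota_{A,m}$, and $\iota_{A',m}$ extends $\iota_{A,m}$ if $A\subset A'$. Therefore the formula
$$h_n(c)=\psi_n\circ\dots\circ\psi_{m-1}\circ\iota_{A,m}(c)\qquad(c\in F(A),\ m\mbox{ large})$$
defines homomorphisms $h_n:F\to\Pi_n$. They satisfy $h_n=\psi_n\circ h_{n+1}$ and $h_n(z)=j(z)|n$ for $z\in Z$. Any two distinct elements of $F$ have distinct images under $h_n$ for all large $n$.

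Let $\kappa$ be the composition of $(h_n)_{n\ge2}:F\to\prod_{n\ge2}\Pi_n$ with a topological embedding of this zero-dimensional separable metrizable product into $\Lambda$. Then $\kappa$ is injective and (1) holds.

To prove (2), take distinct elements $a,b$ of the same type and a number $n\ge2$. Choose $m\ge n$ with $h_m(a)\ne h_m(b)$. If $h_m(a')=h_m(a)$ and $h_m(b')=h_m(b)$, then $h_m(a'b')=h_m(a)h_m(b)=h_m(ab)$. Hence $h_n(a'b')=h_n(ab)$, as required.
\end{proof}

We now attach a block of the design to every element of the plane. This is where the freeness of $F$ is essential.

\begin{lemma}\label{lift}
There is a function $w:F\to Z$ such that $w|Z$ is the identity and
\begin{equation}\label{formula}
w(ab)=\theta\big(\kappa(a),\,\pi(\kappa(ab),w(a)),\,\kappa(b),\,\pi(\kappa(ab),w(b))\big)
\end{equation}
for all distinct elements $a,b$ of the same type.
\end{lemma}

\begin{proof}
Put $w(z)=z$ for $z\in Z$. For a new element with parents $a,b$ define its value by \eqref{formula}. This is possible because $\kappa(a)\ne\kappa(b)$. By the definition of $\theta$, the equality
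\begin{equation}\label{flag}
\pi(\kappa(a),w(c))=\pi(\kappa(c),w(a))
\end{equation}
holds whenever $a$ is a parent of $c$. It is symmetric in $a$ and $c$, so by (F1) it holds for any two incident elements.

Now let $a,b$ be arbitrary distinct elements of the same type, and put $c=ab$. The equalities \eqref{flag} for $(a,c)$ and $(b,c)$ prescribe the letters of the block $w(c)$ in the distinct columns $\kappa(a)$ and $\kappa(b)$. Since such a block is unique, \eqref{formula} follows.
\end{proof}

Give $\PP$ and $\LL$ the weakest topologies in which $\kappa$ and $w$ are continuous. They are Hausdorff and condense into the Cantor set, because $\kappa$ is injective. By Lemma~\ref{coarse}(2), the column $\kappa(ab)$ depends continuously on the pair of distinct elements $(a,b)$. By \eqref{formula} and the continuity of $\pi$ and $\theta$, so does the block $w(ab)$. Hence $F$ is a topological plane.

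The inclusion $Z\to\PP$ is continuous, since its compositions with $\kappa$ and $w$ are continuous. The map $w:\PP\to Z$ is its continuous left inverse. So the inclusion is a topological embedding onto a retract of $\PP$. This completes the proof of Theorem~\ref{plane}, and with it the proof of Theorem~\ref{main}.

\section{Relations with ternary fields and with uniform direct limits}\label{interplay}

In this section we trace the failure of complete regularity through the other spaces attached to our plane, and locate the step of the construction at which it occurs.

We use the following standard facts on topological projective planes, see \cite[\S\S41, 43]{CPP}. The spaces $\PP$ and $\LL$ are regular. All lines and all pencils of lines are homeomorphic. Each ternary field $R$ of the plane is homeomorphic to a line with one point removed. The complement of each line is open in $\PP$ and homeomorphic to $R\times R$.

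\begin{proposition}
In the plane of Theorem~\ref{main}, the line space, the lines, the pencils and the ternary fields all fail to be completely regular.
\end{proposition}

\begin{proof}
Suppose that some ternary field $R$ is completely regular. Then each point $p\in\PP$ has a completely regular open neighborhood $U\cong R\times R$. Given a neighborhood $O$ of $p$, choose by regularity an open set $V$ with $p\in V\subset\overline V\subset O\cap U$. Take a continuous function on $U$ which equals $1$ at $p$ and vanishes outside $V$. Its extension by zero is continuous on $\PP$. So $\PP$ is completely regular, a contradiction.

It remains to note that each line and each pencil contains a copy of $R$, and that $\LL$ contains the pencils.
\end{proof}

In particular, the additive loop of $R$ is a regular rectifiable space which is not Tychonoff, compare \cite[Open Problem 5.7.7]{AT}.

The alphabets $S_n$ used in the proof of Theorem~\ref{main} are sums of topological vector spaces, so they are uniformizable. The following observation shows that complete regularity is lost exactly when the family of all sums of entourages is replaced by the family of sums $\sum_nU_{n,k}$.

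\begin{proposition}
Let $S_n$, $n\in\w$, be gauged spaces with compatible uniformities, and let $X_n=S_0\times\dots\times S_n$. The identity map $\ulim X_n\to\nlim S_n$ is continuous and restricts to a homeomorphism on each $X_n$. If all gauges are inseparable, it is not a homeomorphism.
\end{proposition}

\begin{proof}
By \cite[Proposition 5.5]{BR}, the topology of $\ulim X_n$ is the one inherited from the box product of the spaces $S_n$. This topology induces the product topology on each $X_n$, and all basic sets $O_{N,k}(W)$ are open in it. The last assertion follows from Theorem~\ref{limit}(4), because uniform spaces are completely regular.
\end{proof}

\begin{remark}
Our plane condenses into the Cantor set, so it is totally disconnected and continuous real functions separate its points. This is inherent in the method, which labels the elements of the plane by $2$-adic columns. We do not know whether every connected topological projective plane is completely regular.
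\end{remark}

\end{document}
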